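\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Or}{\mathbb{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The critical ellipticity ratio for anisotropic equations]{The critical ellipticity ratio in the Harnack inequality for anisotropic fully nonlinear equations}
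\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the intrinsic Harnack inequality holds for the fully nonlinear class modelled on the anisotropic $(p_i)$-Laplacian. For all $2\le p_1\le\dots\le p_n$ there is a critical ratio $\theta_*$ such that the inequality holds if and only if $\lambda/\Lambda>\theta_*$. The same condition is equivalent to a one-sided Liouville theorem and to the existence of a homogeneous barrier. If $k<n$ of the exponents equal $p$ and the others equal $q>p$, it reads
\[
\frac{\lambda}{\Lambda}>\frac{(k-1)(q-p)}{q(p-1)}.
\]
In dimension two $\theta_*=0$, and in dimension three $\theta_*$ is zero or is determined by an explicit first-order ordinary differential equation. For general exponents we give explicit two-sided bounds, which strictly enlarge the range found by Byun and Kim. Finally, we prove a logarithmic asymptotic formula for $\theta_*$. It shows that for $n\ge3$ the sharp range cannot be described by finitely many polynomial inequalities.
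\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

This paper identifies the range of validity of the Harnack inequality for viscosity solutions of
\begin{equation}\label{PDE}
\begin{cases}
\M^-_{\lambda,\Lambda}(\Hs u)-\mu\sum_i|D_iu|^{p_i-1}\le c_0,\\[2pt]
\M^+_{\lambda,\Lambda}(\Hs u)+\mu\sum_i|D_iu|^{p_i-1}\ge -c_0
\end{cases}
\quad\text{in }\Omega\subset\R^n.
\end{equation}
Here $n\ge2$, $2\le p_1\le\dots\le p_n$, $0<\lambda\le\Lambda$, $c_0,\mu\ge0$, the $\M^\pm_{\lambda,\Lambda}$ are the Pucci operators, and
\[
\Hs u=\sigma(Du)\,D^2u\,\sigma(Du),\qquad \sigma(\xi)=\diag\big(|\xi_i|^{(p_i-2)/2}\big).
\]
The model is the anisotropic $(p_i)$-Laplace equation $\sum_i|D_iu|^{p_i-2}D_{ii}u=0$. The class also contains the equations $\tr(A(x)\Hs u)=f$ with $f$ bounded and $\lambda I\le A\le\Lambda I$.

For weak solutions of the model equation, the examples in \cite{Gia,Mar} show that regularity can fail when the exponents are far apart; see \cite{FS} for local boundedness. Bounded solutions are Lipschitz \cite{BB}, and Lipschitz estimates for viscosity solutions are proved in \cite{Dem,BKLip}. Ciani, Mosconi and Vespri \cite{CMV} obtained a Harnack inequality for the model equation when $p_1>2$ and $p_n<\bar p(1+1/n)$, where $\bar p$ is the harmonic mean of the exponents.

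The class \eqref{PDE} was studied by Byun and Kim, first for equal exponents \cite{BKp} and then in general \cite{BK}. To describe their result, let $k$ be the number of exponents smaller than $p_n$, and put
\[
\theta=\frac\lambda\Lambda,\qquad a_i=\frac{p_n-p_i}{p_i(p_n-1)},\qquad S=\sum_ia_i=\frac{n(p_n-\bar p)}{\bar p(p_n-1)}.
\]
Thus $\frac12>a_1\ge\dots\ge a_k>0$, and $a_i=0$ for $i>k$. The exponent condition in \cite[Theorem 1.1]{BK} is equivalent to
\begin{equation}\label{BKcond}
\theta>S.
\end{equation}
Under this condition they prove the Harnack inequality in the intrinsic cubes
\[
K_r(M)=\{x:|x_i|<r^{\alpha_i}M^{\beta_i}\text{ for all }i\},\qquad \alpha_i=\frac1{p_i},\quad\beta_i=1-\frac{p_n}{p_i}.
\]
They show that \eqref{BKcond} is sharp when $\theta=1$, and they leave its optimality open when $\theta<1$. For the exponents $(3,3,6)$, for instance, they have the inequality for $\theta>2/5$ and a counterexample for $\theta\le1/4$.

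Our main theorem replaces \eqref{BKcond} by a necessary and sufficient condition.

\begin{thm}\label{main}
For all $2\le p_1\le\dots\le p_n$ there is a number $\theta_*=\theta_*(p_1,\dots,p_n)\in[0,1]$ such that the following are equivalent.
\begin{enumerate}
\item[(a)] $\lambda/\Lambda>\theta_*$.
\item[(b)] There are $C_0,R_0>1$, $\epsilon_1>0$ and a positive function $\mu_1$, depending only on $n,(p_i),\lambda,\Lambda$, with the following property. Let $u\in C(\Omega)$ be a nonnegative viscosity solution of \eqref{PDE} with $u(0)>0$, $c_0\le\epsilon_1u(0)^{p_n-1}$ and $\mu\le\mu_1(u(0))$. Then, for $0<r\le1$,
\begin{align}
\sup_{K_r(u(0))}u&\le C_0u(0)&&\text{if }K_{R_0r}(u(0))\subset\Omega,\label{H1}\\
\inf_{K_r(u(0)/C_0)}u&\ge u(0)/C_0&&\text{if }K_{R_0r}(u(0)/C_0)\subset\Omega.\label{H2}
\end{align}
\item[(c)] Every nonnegative viscosity solution $u\in C(\R^n)$ of $\M^-_{\lambda,\Lambda}(\Hs u)=0$ is constant.
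\item[(d)] There are $P>p_n$, $c>0$ and a positive locally Lipschitz function $\Phi$ on $\R^n\setminus\{0\}$ such that
\[
\Phi(t^{1-P/p_1}x_1,\dots,t^{1-P/p_n}x_n)=t\,\Phi(x)\quad\text{for all }t>0,
\]
and $\M^-_{\lambda,\Lambda}(\Hs\Phi)\ge c\,\Phi^{P-1}$ in the viscosity sense.
\end{enumerate}
If $\lambda/\Lambda\le\theta_*$, then each of \eqref{H1} and \eqref{H2} fails, already for $c_0=\mu=0$.
\end{thm}

We call a function as in (d) a \emph{$\theta$-barrier}. The next theorem evaluates $\theta_*$.

\begin{thm}\label{values}
\leavevmode
\begin{enumerate}
\item If $k\le1$, then $\theta_*=0$. If $S\ge1$, then $\theta_*=1$.
\item Let $k\ge2$ and $S<1$. Let $\theta_0\in(0,1)$ be the unique solution of
\[
\sum_{i\le k}\frac{a_i}{\theta_0+(1-\theta_0)a_i}=1,
\]
and put $h_i=\theta_0+(1-\theta_0)a_i$. Then
\begin{equation}\label{bounds}
\theta_0\le\theta_*\le\min\left\{\frac{S-a_k}{1-a_k},\ \theta_0\Big(1+\frac{(1-\theta_0)(a_1-a_k)^2}{4(1-a_1)h_1h_k}\Big)\right\}.
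\end{equation}
\item Let $k=2$. Then $\theta_*$ is the only $\theta\in(0,1]$ for which the equation
\begin{equation}\label{ODE}
\omega(1-\omega)\zeta'=\Big(1-\frac1{p_n}\Big)\Big(\zeta-g_\theta(\omega,\zeta)\big(a_1(1-\omega)\zeta+a_2\omega\big)\Big)
\end{equation}
has a positive solution $\zeta=\zeta(\omega)$ in $C^1([0,1])$. Here $g_\theta(\omega,\zeta)$ is the largest root $g$ of
\begin{equation}\label{quad}
\theta(g-1-\zeta)^2=(1-\theta)^2\big((\omega+(1-\omega)\zeta)g-\zeta\big).
\end{equation}
\end{enumerate}
\end{thm}

The case $S\ge1$ also follows from \cite[Theorem 1.2]{BK}. When $a_1=a_k$, all the bounds in \eqref{bounds} equal $(k-1)a_1/(1-a_1)$. Together with part (1), this gives a closed formula for two exponents.

\begin{cor}\label{two}
Let $p_1=\dots=p_k=p<q=p_{k+1}=\dots=p_n$, where $1\le k<n$. Then the Harnack inequality \textup{(b)} holds if and only if
\[
\frac\lambda\Lambda>\frac{(k-1)(q-p)}{q(p-1)}.
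\]
\end{cor}

No algebraic formula of this kind covers all exponents.

\begin{thm}\label{log}
Fix $n\ge3$ and $2\le p_1<p_n$. Then, uniformly in the remaining exponents,
\[
\lim_{p_2\uparrow p_n}\ \theta_*\log\frac1{p_n-p_2}=\frac1{p_1}-\frac1{p_n}.
\]
Consequently, the set of $(p_1,\dots,p_n,\lambda/\Lambda)$ for which \textup{(b)} holds is not semialgebraic.
\end{thm}

\subsection{Discussion of the critical ratio}
Theorem \ref{values} gives $\theta_*\le(S-a_k)/(1-a_k)<S$ whenever $0<S<1$. So for unequal exponents, the interval of ratios allowed by \eqref{BKcond} can be enlarged whenever it is nonempty. If $p_2=p_n$, and in particular in the plane, no condition is needed at all. If $n=3$, then $k\le2$, and parts (1) and (3) determine $\theta_*$ for all exponents.

For $(3,3,6)$ we find $\theta_*=1/4$, so the counterexample in \cite[Proposition 8.1]{BK} is optimal. For $(2,3,6)$, condition \eqref{BKcond} requires $\theta>0.6$, while \eqref{bounds} gives $0.408<\theta_*<0.421$. When $k\ge3$, $p_1<p_k$ and $S<1$, we characterize $\theta_*$ by (d) and estimate it by \eqref{bounds}, but we do not reduce it to a scalar equation.

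\subsection{Outline of the proof}
We prove (d)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(d). The first implication rests on \cite{BK}, where the Harnack inequality is derived from a doubling property. For the last one we construct the potential of a ball by Perron's method. If one of its superlevel sets contains a sufficiently large intrinsic cube, a supremum of dilates produces a barrier, even for a smaller value of $\theta$. Otherwise, rescalings of the potential converge to a nonconstant entire solution. The gain in $\theta$ settles the endpoint. The use of homogeneous sub- and supersolutions to define a critical parameter is in the spirit of Armstrong, Sirakov and Smart \cite{ASS}.

To compute $\theta_*$ we apply the Legendre transform, after which $-(\Hs\Phi)^{-1}$ depends linearly on the unknown. The max-type barriers of \cite{BK} become powers of linear functions, and many other choices become available. The key step is Lemma \ref{ext}, which turns a suitable subsolution in the first $k$ variables into a barrier in $\R^n$ with no loss in $\theta$.

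Section \ref{sec2} collects preliminaries, and Section \ref{sec3} constructs barriers. Theorem \ref{main} is proved in Sections \ref{sec4} and \ref{sec5}, and Theorems \ref{values} and \ref{log} in Section \ref{sec6}.

\section{Notation and Preliminaries}\label{sec2}

We write $[c_i]$ for the diagonal matrix with entries $c_i$, and $B_r$ for the open ball of radius $r$ about $0$. If $p_i=2$, the $i$-th entry of $\sigma$ is identically $1$. Differential inequalities are understood in the viscosity sense \cite{CIL}. Dividing \eqref{PDE} by $\Lambda$, we assume $\Lambda=1$ and $\lambda=\theta$, and we set
\[
\Lo_\theta u=\M^-_{\theta,1}(\Hs u),\qquad \M^-_{\theta,1}(X)=\theta\tr X^+-\tr X^-.
\]
This operator is continuous and nondecreasing in $\theta$. Recall that $\M^-_{\theta,1}$ is superadditive and that $\M^+_{\theta,1}(X)=-\M^-_{\theta,1}(-X)\ge\M^-_{\theta,1}(X)$.

\begin{rmk}[Scaling]\label{scal}
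If $v(x)=M^{-1}u([r^{\alpha_i}M^{\beta_i}]x)$ with $r,M>0$, then $\Hs v=rM^{1-p_n}\Hs u$ at corresponding points. In particular, if $\gamma_i=P/p_i-1$ and $v(x)=s\,u([s^{\gamma_i}]x)$, then $\Hs v=s^{P-1}\Hs u$. The operator $\Lo_\theta$ also commutes with translations and with the reflections $x_i\mapsto-x_i$.
\end{rmk}

For a barrier $\Phi$ we always write $\gamma_i=P/p_i-1$, so that $\gamma_i>-\beta_i\ge0$, and we put $\Phi(0)=\infty$. By homogeneity there is $C>1$ such that, for all $t>0$,
\begin{equation}\label{level}
\{x:|x_i|\le C^{-1}t^{-\gamma_i}\text{ for all }i\}\subset\{\Phi\ge t\}\subset\{x:|x_i|\le Ct^{-\gamma_i}\text{ for all }i\}.
\end{equation}

\begin{lem}[Strict comparison]\label{comp}
Let $D$ be bounded and open, let $w,u\in C(\overline D)$, and let $c_1>c_2$. Suppose that
\[
\Lo_\theta w-\mu\sum_i|D_iw|^{p_i-1}\ge c_1,\qquad\Lo_\theta u-\mu\sum_i|D_iu|^{p_i-1}\le c_2\quad\text{in }D.
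\]
If $w\le u$ on $\partial D$, then $w\le u$ in $D$.
\end{lem}
\begin{proof}
Otherwise $w(x)-u(y)-j|x-y|^2$ has an interior maximum for large $j$. The theorem on sums \cite[Theorem 3.2]{CIL} gives a limiting superjet $(\xi,X)$ of $w$ and a limiting subjet $(\xi,Y)$ of $u$ with $X\le Y$. Ellipticity then yields $c_1\le c_2$.
\end{proof}

\begin{lem}\label{remov}
Let $w\in C^1(D)$ and $f\in C(D)$. If $w$ is $C^2$ and satisfies $\Lo_\theta w\ge f$ off the coordinate hyperplanes, then $\Lo_\theta w\ge f$ in $D$. The same holds for the reverse inequality.
\end{lem}
\begin{proof}
Let $\psi\in C^2$, and let $w-\psi$ have a strict local maximum at $x_0$. Then $w-\psi+\epsilon\sum_i|x_i|$ has local maxima at points $x_\epsilon\to x_0$. These points avoid the hyperplanes, because $w-\psi$ is differentiable. Hence $D^2w\le D^2\psi$ and $\M^-_{\theta,1}(\sigma(Dw)D^2\psi\,\sigma(Dw))\ge f$ at $x_\epsilon$. Now let $\epsilon\to0$. For the reverse inequality, subtract $\epsilon\sum_i|x_i|$.
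\end{proof}

The only result of \cite{BK} used in our proofs is the following.

\begin{prop}[Byun--Kim]\label{BKprop}
Suppose that for each $r_0\in(0,1)$ there are $m_0,\mu_0,\epsilon_0\in(0,1)$, $L_0>1/m_0$ and $R_1>1$ with the following doubling property. If $u\in C(\overline{K_{R_1}(m_0)})$ is nonnegative,
\[
\Lo_\theta u-\mu_0\sum_i|D_iu|^{p_i-1}\le\epsilon_0\ \text{ in }K_{R_1}(m_0),\qquad u>L_0m_0\ \text{ in }K_{r_0}(L_0m_0),
\]
then $\inf_{K_1(m_0)}u>m_0$. Then statement \textup{(b)} of Theorem \ref{main} holds.
\end{prop}

The hypothesis supplies the conclusion of \cite[Lemma 5.1]{BK}. Sections 5--7 of \cite{BK} deduce the Harnack inequality from that lemma and from the measure estimate \cite[Lemma 3.1]{BK}, which holds for all exponents. As noted at the start of \cite[Section 4]{BK}, condition \eqref{BKcond} plays no role in this deduction.

\section{Barrier functions}\label{sec3}

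For $1\le m\le n$ let $\Or_m=[0,\infty)^m\setminus\{0\}$. For a function $v$ of $s\in\Or_m$, the symbols $v_i$ and $v_{ij}$ denote partial derivatives.

\begin{defn}
A \emph{profile} of degree $\alpha>0$ in $m$ variables is a function $v$ on $\Or_m$ that is homogeneous of degree $\alpha$, extends to a $C^2$ function near $\Or_m$, and satisfies $v_i>0$ for all $i$. We associate with it the matrix
\[
R_v(s)=\big(\sqrt{s_is_j}\,v_{ij}+(1-\alpha_i)v_i\,\delta_{ij}\big)_{i,j\le m}.
\]
\end{defn}

Write $\sqrt s=(\sqrt{s_i})_i$. Euler's identity gives $v>0$ and
\begin{equation}\label{euler}
R_v\sqrt s=-[(\alpha_i-\alpha)v_i]\sqrt s.
\end{equation}
For a symmetric matrix $R$ with eigenvalues $r_1\le\dots\le r_m$, put
\[
\varrho(R)=\max\{-r_1,0\}\sum_{j\ge2}\frac1{r_j}\quad\text{if }r_2>0,\qquad\varrho(R)=\infty\quad\text{if }r_2\le0.
\]
For $m=1$ we set $\varrho=0$. The function $\varrho$ is nonincreasing in $R$ and invariant under multiplication by positive numbers. The set $\{\varrho<\infty\}$ is open, and $\varrho$ is continuous there. Inequalities for $\varrho(R_v)$ are meant on all of $\Or_m$, or equivalently on the compact simplex $\{\sum_is_i=1\}$.

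\begin{lem}\label{leg}
Let $v$ be a profile of degree $\alpha=1/P$ in $m$ variables, with $P>p_m$ and $\varrho(R_v)<\infty$. There is a positive $\Phi\in C^1(\R^m\setminus\{0\})$ with $\Phi([t^{1-P/p_i}]x)=t\Phi(x)$ and the following properties, where $\Lo_\theta$ is formed with $p_1,\dots,p_m$.
\begin{enumerate}
\item If $\varrho(R_v)<\theta$, then $\Lo_\theta\Phi\ge c\,\Phi^{P-1}$ for some $c>0$.
\item If $\varrho(R_v)\ge\theta$, then $\Lo_\theta\Phi\le0$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{euler}, the eigenvalue $r_1$ of $R_v$ is negative. The others are positive by assumption.

Consider the map $s\mapsto y$, where $y_i=s_iv_i^{1/(1-\alpha_i)}$. Its Jacobian is a positive multiple of
\[
\det\big((1-\alpha_i)v_i\delta_{ij}+s_iv_{ij}\big)=\det R_v\ne0.
\]
Since $y_i$ has the sign of $s_i$ near $\Or_m$, it is a local homeomorphism of $\Or_m$ into itself. It is proper, because $y_i(ts)=t^{(\alpha-\alpha_i)/(1-\alpha_i)}y_i(s)$ and all these exponents are negative. Hence it is a covering of the convex set $\Or_m$, and so a homeomorphism.

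For $\xi\in\Or_m$ put $s_i=\xi_i^{p_i}/p_i^2$, $V(\xi)=v(s)$ and $x=DV(\xi)$. Then $x_i=p_i^{1-2\alpha_i}y_i^{1-\alpha_i}$, so $\xi\mapsto x$ is also a homeomorphism of $\Or_m$. Define
\[
\Phi(x)=V(\xi)-x\cdot\xi=\sum_i(P-p_i)s_iv_i>0,
\]
and extend $\Phi$ evenly in each variable. Replacing $s$ by $t^Ps$ gives the stated homogeneity. In the open orthant the chain rule gives $D^2V=\sigma(\xi)R_v\sigma(\xi)$, and therefore
\[
D\Phi=-\xi,\qquad D^2\Phi=-(D^2V)^{-1},\qquad\Hs\Phi=-R_v^{-1}.
\]
As $\xi$ is continuous in $x$ and $\xi_i=0$ when $x_i=0$, the extension is $C^1$. Off the hyperplanes,
\[
\Lo_\theta\Phi=\frac\theta{|r_1|}-\sum_{j\ge2}\frac1{r_j}=\frac{\theta-\varrho(R_v)}{|r_1|}.
\]
Both $1/|r_1|$ and $\Phi^{P-1}$ are comparable to $|s|^{1-\alpha}$. The two assertions now follow from Lemma \ref{remov}.
\end{proof}

Profiles of the limiting degree $\alpha_n$ give criteria for existence and for nonexistence of barriers.

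\begin{lem}\label{crit}
Let $v$ be a profile of degree $\alpha_n$ in $m$ variables.
\begin{enumerate}
\item If $m=n$ and $\varrho(R_v)<\theta$, then a $\theta$-barrier exists.
\item If $m\le k$ and $\theta\le\varrho(R_v)<\infty$, then no $\theta$-barrier exists.
\end{enumerate}
\end{lem}
\begin{proof}
(1) For small $\eta>0$, the profile $v^{1-\eta}$ has degree less than $\alpha_n$ and still satisfies $\varrho<\theta$. Apply Lemma \ref{leg}.

(2) Lemma \ref{leg} with $P=p_n$ gives a supersolution $\Psi$ in the variables $x'=(x_1,\dots,x_m)$. Regard $\Psi_r(x)=\Psi([r^{-\alpha_i}]x')$ as a function on $\R^n$. It tends to $\infty$ as $x'\to0$, so $\min\{\Psi_r,t\}$ is a continuous supersolution in $\R^n$ for all $r,t>0$. By homogeneity there is $c_r>0$ such that $\Psi_r\ge t$ wherever $|x_i|\le c_rt^{\beta_i}$ for all $i\le m$.

Suppose that $\Phi$ is a $\theta$-barrier. Since $-\gamma_i<\beta_i$, \eqref{level} shows that $\Psi_r\ge t$ on $\{\Phi\ge t\}$ for large $t$. Lemma \ref{comp} gives $\Phi-1\le\min\{\Psi_r,t\}$ in $\{1<\Phi<t\}$. Let $t\to\infty$ and then $r\to0$. We obtain $\Phi\le1$ on $\{x'\ne0\}$, contrary to \eqref{level}.
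\end{proof}

We next add variables to a profile. If $w$ is a profile in $m<n$ variables, then
\[
\widetilde w(s)=w(s_1,\dots,s_{m-1},s_m+\dots+s_n)
\]
is a profile in $n$ variables. Replacing $\alpha_i$ by $\alpha_m$ for $i>m$ can only decrease $R_{\widetilde w}$. After this replacement, rotate the last $n-m+1$ coordinates so that $(\sqrt{s_m},\dots,\sqrt{s_n})$ points along the $m$-th axis. We find that, in a suitable orthonormal basis,
\begin{equation}\label{group}
R_{\widetilde w}\ge R_w\oplus(1-\alpha_m)w_mI_{n-m}.
\end{equation}
The new eigenvalues contribute to $\varrho$. The following lemma removes their contribution.

\begin{lem}\label{ext}
Let $k\ge1$, and let $w$ be a profile of degree $\alpha_n$ in $k$ variables such that $\varrho(R_w)<\theta$ and
\begin{equation}\label{pinch}
R_w\le(1-\alpha_k)w_kI_k.
\end{equation}
Then a $\theta$-barrier exists.
\end{lem}
\begin{proof}
Write $p=p_n$, $\alpha=1/p$ and $W=\widetilde w$. By \eqref{group} and \eqref{pinch}, the $j$-th eigenvalue of $R_W$ is at least that of $R_w$ for each $j\le k$, and $R_W$ has at least $n-1$ positive eigenvalues. By the min-max principle, the restriction of the quadratic form $R_W$ to any $k$-dimensional subspace $E$ satisfies
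\begin{equation}\label{restr}
\varrho(R_W|_E)<\theta.
\end{equation}

Put $t=s_{k+1}+\dots+s_n$ and $\tau=t/W^p$. For $N>0$ define
\[
v=Wf(\tau),\qquad f(0)=1,\qquad f'(\tau)=\alpha N\int_0^1z^{-\alpha}e^{-N\tau z}\,dz.
\]
Then
\[
\tau f''+(1-\alpha)f'=\alpha Ne^{-N\tau},\qquad f-p\tau f'=e^{-N\tau},\qquad(1-\alpha)f'\ge\alpha Ne^{-N\tau}.
\]
As a function of $(W,t)$, $v$ has the positive derivatives $v_W=e^{-N\tau}$ and $v_t=W^{1-p}f'$. So $v$ is a profile of degree $\alpha$. Its second derivatives are
\[
v_{WW}=pN\tau W^{-1}e^{-N\tau},\qquad v_{Wt}=-NW^{-p}e^{-N\tau},\qquad v_{tt}=W^{1-2p}f''.
\]
Let $\Pi$ be the projection onto the last $n-k$ coordinates. Let $\e$ be a unit vector in its range with $\Pi\sqrt s=\sqrt t\,\e$, and put
\[
\nu=\e-\frac{p\sqrt t}{W}\big(\sqrt{s_i}\,W_i\big)_i,\qquad G=(\Pi-\e\otimes\e)+\nu\otimes\nu\ge0.
\]
The chain rule gives
\begin{align}
R_v&=e^{-N\tau}R_W+(1-\alpha)W^{1-p}f'\,(\Pi-\e\otimes\e)+\alpha NW^{1-p}e^{-N\tau}\,\nu\otimes\nu\notag\\
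&\ge e^{-N\tau}\big(R_W+\alpha NW^{1-p}G\big)=:e^{-N\tau}Q_N.\label{QN}
\end{align}

The pairs $(s,\e)$ with $s$ in the simplex form a compact set. We claim that at each pair $\varrho(Q_N)<\theta$ for large $N$.

If $s_1=\dots=s_k=0$, then $R_W\sqrt s=0$ by \eqref{euler}, so $\varrho(Q_N)\le\varrho(R_W)=0$. Otherwise $\nu\ne0$: it equals $\e$ if $t=0$, and one of its first $k$ entries is nonzero if $t>0$. Since $\Pi\nu$ is a multiple of $\e$, the kernel $E$ of $G$ has dimension $k$. As $N\to\infty$, the $k$ lowest eigenvalues of $Q_N$ converge to those of $R_W|_E$, and the others tend to $+\infty$. The claim follows from \eqref{restr}.

The sets of pairs on which $\varrho(Q_N)<\theta$ are open and increase with $N$, so one $N$ works for all pairs. By \eqref{QN}, Lemma \ref{crit}(1) applies to $v$.
\end{proof}

\section{Doubling property and Harnack inequality}\label{sec4}

This section proves (d)$\Rightarrow$(b)$\Rightarrow$(c). The first proof is the comparison argument of \cite[Lemma 5.1]{BK}, applied to a general barrier.

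\begin{lem}\label{db}
If a $\theta$-barrier exists, then \textup{(b)} holds.
\end{lem}
\begin{proof}
Let $\Phi$ be a barrier and fix $r_0\in(0,1)$. By \eqref{level} and $\gamma_i>-\beta_i$, we can choose $m_0\in(0,1)$, and then $R_1>1$ and $L_0>2/m_0$, so that
\[
\Phi\ge3m_0\text{ in }K_1(m_0),\qquad\Phi\le m_0\text{ on }\partial K_{R_1}(m_0),\qquad\Phi\le L_0m_0\text{ on }\partial K_{r_0}(L_0m_0).
\]
On $D=K_{R_1}(m_0)\setminus\overline{K_{r_0}(L_0m_0)}$, the function $\Phi$ is Lipschitz and bounded away from zero. Hence $\Lo_\theta\Phi-\mu_0\sum_i|D_i\Phi|^{p_i-1}\ge2\epsilon_0$ in $D$ for small $\mu_0,\epsilon_0>0$. If $u$ is as in Proposition \ref{BKprop}, Lemma \ref{comp} gives $u\ge\Phi-m_0$ in $D$. Thus $u\ge2m_0$ in $K_1(m_0)$, and the proposition applies.
\end{proof}

\begin{lem}\label{bc}
If either \eqref{H1} or \eqref{H2} holds for all nonnegative solutions of \eqref{PDE} with $c_0=\mu=0$ and $u(0)>0$, then \textup{(c)} holds.
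\end{lem}
\begin{proof}
Let $u$ be as in (c), and subtract a constant so that $\inf u=0$. Then $u$ solves \eqref{PDE} with $c_0=\mu=0$. By Remark \ref{scal}, the assumed estimate holds at every centre and for every $r>0$. Apply it to $u+\epsilon$, and let $r\to\infty$ and then $\epsilon\to0$. Either estimate gives $u(x)\le C_0u(y)$ for all $x,y$. Hence $u=0$.
\end{proof}

\section{Sharpness of the barrier condition}\label{sec5}

We now show that the Liouville property forces the existence of a barrier. We need compactness of bounded solutions of $\Lo_\theta u=0$ for arbitrary exponents. We give a short proof by the method of Ishii and Lions \cite{IL}; compare the Lipschitz estimates in \cite{Dem,BKLip}.

\begin{lem}\label{equi}
A locally uniformly bounded family of continuous solutions of $\Lo_\theta u=0$ in an open set is locally equicontinuous.
\end{lem}
\begin{proof}
For $\kappa\in(0,1)$ put $b_i=(1+\kappa\alpha_i)^{-1}$ and $\varphi(z)=(\sum_i|z_i|^{4b_i})^{1/4}$. Then $\varphi\in C^2(\R^n\setminus\{0\})$ and $\varphi([s^{1+\kappa\alpha_i}]z)=s\varphi(z)$. On $\{\varphi=1\}$, let $\av\cdot$ be the average with weights $|z_i|^{4b_i}$. Differentiating $\varphi(tz)$ twice at $t=1$ gives
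\[
D^2\varphi(z)z\cdot z=4\big(\av{b^2}-\av b^2\big)-\av b\big(1-\av b\big).
\]
The first term is $O(\kappa^2)$, while $\av b(1-\av b)$ is at least a positive multiple of $\kappa$. Fix $\kappa$ so small that $D^2\varphi(z)z\cdot z\le-c<0$ on $\{\varphi=1\}$.

By translation and scaling, it suffices to prove the following. For each $M>0$ there is $\rho>0$ such that every solution $0\le u\le M$ near $\overline B_2$ satisfies
\[
u(x)-u(y)-\varphi([\rho^{-\alpha_i}](x-y))-M|x|^2\le0\qquad\text{for }x,y\in\overline B_2.
\]
Suppose that this fails along a sequence $\rho\to0$, with $u$ depending on $\rho$. At a positive maximum $(\bar x,\bar y)$ we have $|\bar x|<1$ and $s:=\varphi([\rho^{-\alpha_i}](\bar x-\bar y))\in(0,M)$. In particular $\bar y\in B_2$ for small $\rho$. Put
\[
T=[s(\rho s^\kappa)^{\alpha_i}],\qquad\hat u(x)=u(Tx)/s,\qquad\psi(x)=M|Tx|^2/s.
\]
By Remark \ref{scal}, $\hat u$ is a solution. The function $\hat u(x)-\hat u(y)-\varphi(x-y)-\psi(x)$ has a local maximum at $(\hat x,\hat y)=(T^{-1}\bar x,T^{-1}\bar y)$, and $z=\hat x-\hat y$ satisfies $\varphi(z)=1$. Since $\|T\|/s\to0$, both $D\psi(\hat x)$ and $D^2\psi$ tend to zero.

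Let $\xi=D\varphi(z)$ and $Z=D^2\varphi(z)$. Apply \cite[Theorem 3.2]{CIL} with a small parameter $\eta$ independent of $\rho$. We obtain a limiting superjet $(\xi+D\psi(\hat x),X+D^2\psi)$ and a limiting subjet $(\xi,Y)$ of $\hat u$, where $X,Y$ are bounded independently of $\rho$ and
\[
X\le Y,\qquad(X-Y)z\cdot z\le4(Z+2\eta Z^2)z\cdot z\le-c.
\]
Pass to the limit along a subsequence, keeping the notation, and write $\sigma=\sigma(\xi)$. Then
\[
0\ge\M^-_{\theta,1}(\sigma Y\sigma)-\M^-_{\theta,1}(\sigma X\sigma)\ge\theta\tr\big(\sigma(Y-X)\sigma\big),
\]
so $\sigma(Y-X)\sigma=0$. But $z$ lies in the range of $\sigma$, because $z_i\ne0$ implies $\xi_i\ne0$. This contradicts $(X-Y)z\cdot z\le-c$.
\end{proof}

We turn to the potential of the unit ball. For $\tau>0$ let
\[
w_0=d+\frac{d^2}{2\tau},\qquad d(x)=\min\{\tau,(1+\tau-|x|)_+\}.
\]
In the shell $\{1<|x|<1+\tau\}$, with $\nu=x/|x|$, we have
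\[
1\le|Dw_0|\le2,\qquad D^2w_0\ge\tau^{-1}\nu\otimes\nu-2I,\qquad|\sigma(Dw_0)\nu|^2\ge n^{-p_n/2}.
\]
So we can fix $\tau$ such that $\Lo_{\theta/2}w_0\ge1$ there. Let $h=3\tau/2$ be the value of $w_0$ on $\overline B_1$.

Let $\A$ be the set of compactly supported Lipschitz functions $w:\R^n\to[0,h]$ such that, for some $\epsilon=\epsilon(w)\in(0,\theta)$,
\begin{equation}\label{adm}
\Lo_{\theta-\epsilon}w\ge\epsilon\quad\text{in }\{w>0\}\setminus\overline B_1.
\end{equation}
This set contains $w_0$ and is closed under finite maxima. Put $U=\sup_{w\in\A}w$. If a continuous function is smaller than $U$ on a compact set, then it is smaller than a single $w\in\A$ on that set.

\begin{lem}\label{pot}
The function $U$ is Lipschitz and equals $h$ on $\overline B_1$. It satisfies $\Lo_\theta U\le0$ in $\R^n$ and $\Lo_\theta U=0$ outside $\overline B_1$. For each $i$, it is even in $x_i$ and nonincreasing in $|x_i|$.
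\end{lem}
\begin{proof}
Clearly $w_0\le U\le h$. Let $w\in\A$, $z\in\R^n$ and $\hat w=\max\{w_0,w(\cdot+z)-2|z|\}$. If $\hat w(x)>w_0(x)$, then $w(x+z)>w_0(x+z)$, so $x+z\in\{w>0\}\setminus\overline B_1$. It follows that $\hat w\in\A$. Hence $U(x)\ge U(x+z)-2|z|$, and $U$ is Lipschitz.

Each $w\in\A$ satisfies $\Lo_\theta w\ge0$ outside $\overline B_1$, since a test function touching $w$ from above at a zero has a local minimum there. Thus $U$ satisfies the same inequality, by \cite[Lemma 4.2]{CIL}.

Suppose that $\psi\in C^2$ touches $U$ strictly from below at $x_0$ and that $\Lo_\theta\psi(x_0)>0$. Then $U(x_0)<h$, since otherwise $\psi$ has a local maximum at $x_0$. Choose a small ball $B$ about $x_0$ and $\epsilon,\eta>0$ such that $\Lo_{\theta-\epsilon}\psi\ge\epsilon$ and $\psi+\eta<h$ in $B$, and $\psi+\eta<U$ on $\partial B$. Choose $w\in\A$ with $w>\psi+\eta$ on $\partial B$. Replacing $w$ by $\max\{w,\psi+\eta\}$ in $B$ gives an element of $\A$ that exceeds $U$ at $x_0$. This is impossible, so $\Lo_\theta U\le0$.

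Evenness follows from the symmetry of $\A$. Finally, let $x^a$ be the reflection of $x$ in $\{x_i=a\}$, where $a>0$. For $w\in\A$ put $D=\{w>0,\ x_i>a\}\setminus\overline B_1$. At a point of $\partial D$, either $w(x)=0$, or $x^a=x$, or both $x$ and $x^a$ lie in $\overline B_1$. In each case $w(x)\le U(x^a)$. By Lemma \ref{comp} this holds in $D$, and hence in $\{x_i>a\}$. So $U(x)\le U(x^a)$ for $x_i>a$, which is the monotonicity.
\end{proof}

\begin{prop}\label{cd}
If \textup{(c)} holds for $\theta$, then a $\theta'$-barrier exists for some $\theta'\in(0,\theta)$.
\end{prop}
\begin{proof}
\textbf{Case 1: $U>th$ on $\overline{K_2(t)}$ for some $t\in(0,1)$.}
Choose $w\in\A$ with $w>th$ on this set. Define $P>p_n$ by $t^{p_n-P}=2$ and put $\gamma_i=P/p_i-1$, so that $K_2(t)=\{|x_i|<t^{-\gamma_i}\}$. Let
\[
\Phi(x)=\sup_{s>0}s\,w([s^{\gamma_i}]x),\qquad x\ne0.
\]
This function is positive and has the homogeneity in (d). When $x$ ranges over a compact subset of $\R^n\setminus\{0\}$, only $s$ in a compact subset of $(0,\infty)$ contribute. So the supremum is attained, and $\Phi$ is locally Lipschitz.

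Let $s$ be a maximizer at $x$, and put $z=[s^{\gamma_i}]x$. If $z\in\overline B_1$, then $[t^{-\gamma_i}]z\in\overline{K_2(t)}$, and
\[
\Phi(x)\ge\frac st\,w([t^{-\gamma_i}]z)>sh\ge\Phi(x).
\]
Hence $z\in\{w>0\}\setminus\overline B_1$. A test function $\psi$ touching $\Phi$ from above at $x$ also touches $s\,w([s^{\gamma_i}]\,\cdot)$ from above. By \eqref{adm} and Remark \ref{scal},
\[
\Lo_{\theta-\epsilon}\psi(x)\ge\epsilon s^{P-1}\ge\epsilon\,(\Phi(x)/h)^{P-1}.
\]
Thus $\Phi$ is a $(\theta-\epsilon)$-barrier.

\textbf{Case 2: there is no such $t$.}
We show that (c) fails. By monotonicity, for every $t\in(0,1)$,
\begin{equation}\label{small}
U(x)\le th\quad\text{whenever }|x_i|\ge2t^{\beta_i}\text{ for all }i.
\end{equation}
Let $\e_n$ be the last coordinate vector. The function $y\mapsto U(y\e_n)$ is nonincreasing for $y\ge0$. If its limit at infinity is positive, a subsequence of $U(\cdot+j\e_n)$ converges locally uniformly to an entire solution $u\ge0$. We have $u(0)>0$, and $\inf u=0$ by \eqref{small}, so $u$ is not constant.

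Suppose instead that the limit is zero. Choose $1=y_0<y_1<\cdots$ with $U(y_j\e_n)=2^{-j}h$, and set
\[
\ell_j=\min_{1\le l\le j}(y_l-y_{l-1}),\qquad u_j(x)=2^jU\big(y_j\e_n+[\ell_j^{p_n\alpha_i}2^{-j\beta_i}]x\big).
\]
The last coordinate of the argument is $y_j+\ell_jx_n$. It exceeds $y_{j-N}$ if $x_n>-N$ and $N\le j$ is a positive integer. Therefore $\Lo_\theta u_j=0$ and $0\le u_j\le2^Nh$ in $\{x_n>-N\}$ for all $j\ge N$. Also $u_j(0)=h$.

If $\ell_j=y_j-y_{j-1}$ for infinitely many $j$, then $u_j(-\e_n)=2h$ for these $j$. Otherwise $\ell_j$ is eventually equal to a constant $\ell>0$. In that case let $z_i=2^{1-\beta_i}\ell^{-p_n\alpha_i}$. Then \eqref{small} with $t=2^{-j-1}$ gives $u_j(z)\le h/2$ for large $j$. In both cases, Lemma \ref{equi} provides a subsequence converging locally uniformly to a nonconstant nonnegative entire solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
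A $\theta'$-barrier is a $\theta$-barrier for all $\theta\in[\theta',1]$. So Lemmas \ref{db} and \ref{bc} and Proposition \ref{cd} show that (b), (c) and (d) are equivalent. They also show that the set of $\theta\in(0,1]$ admitting a barrier has no least element. This set is therefore $(\theta_*,1]$ for some $\theta_*\in[0,1]$, where $\theta_*=1$ if it is empty. The last assertion follows from Lemma \ref{bc}.
\end{proof}

\section{Computation of the critical ratio}\label{sec6}

In this section all profiles have degree $\alpha=\alpha_n$, and $d_i=\alpha_i-\alpha=(1-\alpha)a_i$. By Theorem \ref{main}, existence of a $\theta$-barrier means $\theta_*<\theta$, and nonexistence means $\theta_*\ge\theta$.

\begin{proof}[Proof of Theorem \ref{values}(1) and (2)]
If $k=0$, the profile $v=(\sum_is_i)^\alpha$ has $R_v=\alpha(1-\alpha)(I-\sqrt s\otimes\sqrt s)$ on the simplex. So $\varrho(R_v)=0$, and $\theta_*=0$ by Lemma \ref{crit}(1).

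Let $k\ge1$ and $b_1\ge\dots\ge b_k>0$. Consider the profile $w=(c\cdot s)^\alpha$ in $k$ variables, where $c_i=1/((1-\alpha_i)b_i)$. On $\{c\cdot s=1\}$, with $y_i=\sqrt{1-\alpha}\,c_i\sqrt{s_i}$, we have
\[
\alpha^{-1}R_w=[1/b_i]-y\otimes y,\qquad\sum_i(1-a_i)b_iy_i^2=1.
\]
Hence \eqref{pinch} holds and $\varrho(R_w)<\infty$. Inverting the rank-one perturbation gives
\[
-\alpha R_w^{-1}=z\otimes z-[b_i],\qquad z_i=\frac{b_iy_i}{(\sum_ja_jb_jy_j^2)^{1/2}},\qquad\sum_i\frac{a_i}{b_i}z_i^2=1.
\]
By \eqref{euler} this matrix has exactly one positive eigenvalue $\kappa$, which satisfies $\sum_iz_i^2/(\kappa+b_i)=1$. Let $\av\cdot$ be the average with weights $z_i^2/(\kappa+b_i)$. Then $|z|^2=\kappa+\av b$ and $\kappa\av{a/b}+\av a=1$. Taking the trace, we see that the moduli of the negative eigenvalues add up to $\sum_ib_i-\av b$. Dividing by $\kappa$ yields
\begin{equation}\label{closed}
\varrho(R_w)=\frac{\big(\sum_ib_i-\av b\big)\av{a/b}}{1-\av a}.
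\end{equation}

First take $b_i=a_i$. Then $\varrho(R_w)=(S-\av a)/(1-\av a)$. If $S\ge1$, this is at least $1$, and Lemma \ref{crit}(2) gives $\theta_*=1$. If $S<1$, it is at most $(S-a_k)/(1-a_k)$, and Lemma \ref{ext} gives the same bound for $\theta_*$. For $k=1$ this bound is zero.

Now let $k\ge2$ and $S<1$. The sum defining $\theta_0$ decreases strictly from $k$ to $S$ on $[0,1]$, so $\theta_0$ is well defined. Take $b_i=a_i/h_i$. These numbers are nonincreasing in $i$, their sum is $1$, and
\[
1-b_i=\frac{\theta_0}{1-\theta_0}\Big(\frac1{h_i}-1\Big),\qquad1-h_i=(1-\theta_0)(1-a_i).
\]
So \eqref{closed} becomes
\[
\varrho(R_w)=\theta_0\Big(1+\frac{\av h\av{1/h}-1}{(1-\theta_0)(1-\av a)}\Big).
\]
The Cauchy--Schwarz and Kantorovich inequalities give
\[
0\le\av h\av{1/h}-1\le\frac{(h_1-h_k)^2}{4h_1h_k}=\frac{(1-\theta_0)^2(a_1-a_k)^2}{4h_1h_k}.
\]
The remaining bounds in \eqref{bounds} follow from Lemmas \ref{crit}(2) and \ref{ext}.
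\end{proof}

The other proofs use general profiles $w$ in two variables. At $s=(\omega,1-\omega)$ write $X(\omega)=w_1$, $Y(\omega)=w_2$ and $\e=(\sqrt{1-\omega},-\sqrt\omega)$. By \eqref{euler}, the matrix $R_w+\diag(d_1X,d_2Y)$ annihilates $\sqrt s$, so it is a multiple of $\e\otimes\e$. We compute its diagonal entries from $w_{11}=(\alpha-1)X+(1-\omega)X'$ and $w_{22}=(\alpha-1)Y-\omega Y'$, and obtain
\begin{gather}
R_w=H\,\e\otimes\e-\diag(d_1X,d_2Y),\label{R2}\\
H=\omega X'+(1-\alpha)X=-(1-\omega)Y'+(1-\alpha)Y.\label{Hdef}
\end{gather}
If $w=(s_1+s_2)^\alpha f(s_1/(s_1+s_2))$, then
\begin{equation}\label{XY}
X=\alpha f+(1-\omega)f',\qquad Y=\alpha f-\omega f'.
\end{equation}

\begin{proof}[Proof of Theorem \ref{values}(3)]
Let $F_\theta(\omega,\zeta)$ be the right-hand side of \eqref{ODE}, and put $A_i=(1-a_i)/a_i$. Then $1<A_1\le A_2$ and $\theta_0=(A_1A_2)^{-1/2}$.

\textbf{Step 1: properties of $F_\theta$.}
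We have $g_\theta=1+\zeta+(1-\theta)r$, where $r$ is the positive root of
\[
\theta r^2-(1-\theta)\big(\omega+(1-\omega)\zeta\big)r-\big(\omega+(1-\omega)\zeta^2\big)=0.
\]
Thus $F_\theta$ is smooth in all its arguments for $\zeta>0$. The matrix $E(g)=g\,\e\otimes\e-\diag(1,\zeta)$ has trace $(1-\theta)r$ and determinant $-\theta r^2$ at $g=g_\theta$. So its eigenvalues there are $-\theta r$ and $r$, and $\varrho(E(g_\theta))=\theta$. Since $\varrho(E(g))$ is nonincreasing in $g$, the root $g_\theta$ decreases strictly in $\theta$, and $F_\theta$ increases strictly. Moreover,
\begin{gather}
F_\theta(0,\zeta)=d_1\zeta(A_1-\zeta/\theta),\qquad F_\theta(1,\zeta)=d_2(A_2\zeta-1/\theta),\label{ends}\\
F_\theta(\omega,\zeta)\le(1-\alpha)(\zeta-a_2\omega).\label{Fup}
\end{gather}
For $\theta<1$, \eqref{quad} shows that $1/g_\theta$ is the least $x>0$ with
\[
\theta\,\frac{(1-(1+\zeta)x)^2}{x}\le(1-\theta)^2\big(\omega+(1-\omega)\zeta-\zeta x\big).
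\]
This inequality defines a convex set of pairs $(\omega,x)$, so $1/g_\theta$ is convex in $\omega$. For $\theta=1$ it is constant in $\omega$. Now $F_\theta\le0$ means $\zeta/g_\theta\le a_1(1-\omega)\zeta+a_2\omega$. Hence, for fixed $\theta$ and $\zeta$,
\begin{equation}\label{interval}
\{\omega\in[0,1]:F_\theta(\omega,\zeta)\le0\}\ \text{ is an interval.}
\end{equation}

\textbf{Step 2: uniqueness.}
By \eqref{ends}, a positive $C^1$ solution satisfies $\zeta(0)=\theta A_1$ and $\zeta(1)=1/(\theta A_2)$. Suppose that $\zeta$ and $\hat\zeta$ are solutions for parameters $\theta<\hat\theta$. Then $\hat\zeta-\zeta$ is positive at $0$, negative at $1$, and has positive derivative at each of its zeros. This is impossible.

\textbf{Step 3: existence.}
Let $\theta\in[\theta_0/2,1]$. The planar system $\dot\omega=\omega(1-\omega)$, $\dot\zeta=F_\theta(\omega,\zeta)$ has hyperbolic saddles at $(0,\theta A_1)$ and $(1,1/(\theta A_2))$. The unstable manifold of the first and the stable manifold of the second are locally smooth graphs over $\omega$. The former defines a solution $\zeta_\theta$ of \eqref{ODE}, which depends continuously on $\theta$. By \eqref{Fup}, it extends to $[0,1)$ unless it reaches zero.

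By \eqref{ends} there is $\omega_1<1$ such that $F_\theta(\omega,3)>0$ for all $\omega\ge\omega_1$ and $\theta\in[\theta_0/2,1]$. Call $\theta$ \emph{high} if $\zeta_\theta(\omega)>3$ for some $\omega>\omega_1$. Call it \emph{low} if $\zeta_\theta(\omega)<a_2\omega$ for some $\omega$. Both conditions are open in $\theta$. Each inequality persists as $\omega$ increases, the second by \eqref{Fup}. So no $\theta$ is both high and low.

Put $\underline\zeta=\theta_0A_1=1/(\theta_0A_2)\le1$. By \eqref{ends} and \eqref{interval}, $F_{\theta_0}(\cdot,\underline\zeta)\le0$ on $[0,1]$. For $\theta<\theta_0$ we therefore have $F_\theta(\cdot,\underline\zeta)<0$, and so
\begin{equation}\label{below}
\zeta_\theta<\underline\zeta<1/(\theta A_2)\qquad\text{if }\theta<\theta_0.
\end{equation}
In particular $\theta_0/2$ is not high. On the other hand, $F_1(\omega,a_2/a_1)=(1-\alpha)(1-a_1-a_2)a_2/a_1>0$ and $A_1>a_2/a_1$. So for $\theta=1$ the solution stays above $a_2/a_1$, and $1$ is not low.

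By connectedness, some $\theta$ is neither high nor low. Fix this $\theta$ and write $\zeta=\zeta_\theta$. Then $\zeta$ exists on $[0,1)$ and stays in a compact subset of $(0,\infty)$. The forward limit set of the orbit is a compact invariant subset of $\{1\}\times(0,\infty)$. By \eqref{ends} it is the second saddle. Thus the orbit lies on the stable manifold, and $\zeta\in C^1([0,1])$. By \eqref{below}, $\theta\ge\theta_0$.

\textbf{Step 4: a lower bound for $\zeta$.}
Put $b=\zeta(1)=1/(\theta A_2)$. Since $\theta\ge\theta_0$, we have $b\le1$ and $\zeta(0)\ge b$. We claim that $\zeta\ge b$ on $[0,1]$.

Suppose that $\zeta(\omega_2)<b$, and let $\omega'$ be the last point before $\omega_2$ at which $\zeta=b$. Then $F_\theta(\omega',b)\le0$ by \eqref{ODE}. Since $F_\theta(1,b)=0$, \eqref{interval} gives $F_\theta(\cdot,b)\le0$ on $[\omega',1]$. Comparison with the constant $b$ shows that $\zeta<b$ on $[\omega_2,1)$. But $\partial_\zeta F_\theta>0$ near $(1,b)$, so $\zeta'<0$ for $\omega<1$ close to $1$. This contradicts $\zeta(1)=b$.

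\textbf{Step 5: identification of $\theta$.}
Put $Z=a_1\zeta/a_2$, and let $f\in C^2([0,1])$ be a positive solution of
\[
\frac{f'}f=\frac{\alpha(1-Z)}{\omega+(1-\omega)Z}.
\]
By \eqref{XY}, it defines a profile $w$ with $X=\alpha f/(\omega+(1-\omega)Z)$ and $Y=ZX$. Thus $\zeta=d_2Y/(d_1X)$, and $R_w=d_1X\,E(g)$ with $g=H/(d_1X)$. From \eqref{Hdef},
\[
\omega(1-\omega)\frac{\zeta'}\zeta=1-\alpha-H\Big(\frac{1-\omega}X+\frac\omega Y\Big)=1-\alpha-g\Big(d_1(1-\omega)+\frac{d_2\omega}\zeta\Big).
\]
Comparing with \eqref{ODE}, we get $g=g_\theta$. So $\varrho(R_w)\equiv\theta$, and Lemma \ref{crit}(2) gives $\theta_*\ge\theta$.

Since $E(g)\ge-\diag(1,\zeta)$, Step 4 gives $\theta r\le\max\{1,\zeta\}\le\zeta/b=\theta A_2\zeta$. The largest eigenvalue of $R_w$ therefore satisfies
\[
d_1Xr\le d_1XA_2\zeta=(1-\alpha_2)Y.
\]
This is \eqref{pinch}, and Lemma \ref{ext} gives $\theta_*\le\theta$.
\end{proof}

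\begin{proof}[Proof of Theorem \ref{log}]
Here $d_1=1/p_1-1/p_n$ is fixed and $d_2\to0$. Let $X$ be a smooth, positive, increasing, convex function on $[0,1]$, and put
\[
H=\omega X'+(1-\alpha)X,\qquad Y(\omega)=\int_0^1\tau^{-\alpha}H\big(1-\tau(1-\omega)\big)\,d\tau.
\]
Then \eqref{Hdef} holds, and so $f=(\omega X+(1-\omega)Y)/\alpha$ satisfies \eqref{XY}. Thus $X$ and $Y$ come from a profile $w$. Since $H$ is increasing, $Y(0)\le Y\le2H(1)$. Below, $N$ is large and $G=N\omega+1-\alpha$.

\medskip
\noindent\textit{Upper bound.}
Define $N$ by $8d_2N^{2p_n+2}e^N=1$. Put $L=N^{2p_n}$ and $X=e^{N\omega}+e^{N-L(1-\omega)}$. Then $1\le X\le2e^N$, $H\ge GX$, $Y\le8Le^N$, and
\[
Y(0)\ge\int_0^{1/L}\tau^{-\alpha}(1-\tau)Le^{N-L\tau}\,d\tau\ge\frac{L^\alpha e^N}6=\frac{N^2e^N}6.
\]
Hence $Y/X\ge N^2/12$ and $d_2Y/X\le N^{-2}$. By \eqref{R2},
\[
R_w/X\ge Q-N^{-2}I,\qquad Q=G\,\e\otimes\e-\diag(d_1,0).
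\]
We have $\tr Q=N\omega+1-\alpha_1$ and $\det Q=-d_1\omega G$. So the eigenvalues $-r_-\le0<r_+$ of $Q$ satisfy $r_+\ge N\omega+\frac12$, $r_-\le d_1$ and
\[
\frac{r_-}{r_+}=\frac{d_1\omega G}{r_+^2}\le\frac{d_1\omega(N\omega+1)}{(N\omega+\frac12)^2}\le\frac{d_1}N.
\]
Now \eqref{group} with $m=2$ gives
\[
\varrho(R_{\widetilde w})\le(r_-+N^{-2})\Big(\frac1{r_+-N^{-2}}+\frac{24(n-2)}{N^2}\Big)\le\frac{d_1}N+\frac{C_n}{N^2}.
\]
By Lemma \ref{crit}(1), $\theta_*\le d_1/N+C_n/N^2$.

\medskip
\noindent\textit{Lower bound.}
Now define $N$ by $d_2e^{N-\sqrt N}=1$, and put $X=e^{N\omega}$ and $\theta=d_1/(N+\sqrt N)$. Then $H=GX$ and
\[
\tfrac12e^N\le e^N-\alpha\int_0^1X=\int_0^1H\le Y\le2(N+1)e^N.
\]
The matrix $R_w/X$ has a positive eigenvalue. Indeed, for $\omega\le\frac12$ its first diagonal entry is $G(1-\omega)-d_1\ge1-\alpha_1$. For $\omega\ge\frac12$ its trace is at least $N/2-2(N+1)e^{\sqrt N-N/2}>0$.

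By \eqref{R2}, this eigenvalue is at most $N\omega+1$. Testing with $\sqrt s$ shows that the other eigenvalue is at most $-(d_1\omega+d_2(1-\omega)Y/X)$. Moreover,
\[
d_1\omega+d_2(1-\omega)\frac YX=\theta N\omega+\theta\sqrt N\,\omega+d_2(1-\omega)\frac YX\ge\theta(N\omega+1).
\]
To see the last inequality, note that the second term is at least $\theta$ if $\omega\ge N^{-1/2}$, and the third is at least $\frac14\ge\theta$ otherwise. Hence $\theta\le\varrho(R_w)<\infty$, and Lemma \ref{crit}(2) gives $\theta_*\ge d_1/(N+\sqrt N)$.

\medskip
In both cases $N\sim\log(1/d_2)\sim\log(1/(p_n-p_2))$, which proves the limit. If the admissible set were semialgebraic, then $\theta_*(2,4-t,4,\dots,4)$ would be a positive semialgebraic function of small $t>0$. Such a function is asymptotic to a constant multiple of a rational power of $t$ as $t\to0$ (see \cite{BCR}). This is incompatible with the limit just proved.
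\end{proof}

\end{document}
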